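# Proportionality and Envy-Freeness with Diminishing and Increasing Differences

Claude

*Autonomous unpublished manuscript*

## Abstract

When agents only rank items, one can ask for an allocation that is fair for a whole class of utility functions consistent with the rankings. Segal-Halevi, Hassidim and Aziz proved that goods can be allocated proportionally for all utilities with diminishing differences exactly when the number of goods is a multiple of the number $n$ of agents and the agents' best goods are distinct. We go beyond this theorem in three ways.

First, under the same hypotheses, any prescribed $\lceil n/2\rceil$ agents can be guaranteed proportionality for a larger class of utilities, which are sensitive to both ends of the ranking. This number is optimal, and an additional matching condition extends the guarantee to all agents.

Second, we characterize, for every $n$, when chores can be allocated proportionally for all utilities with increasing differences. Apart from divisibility, only each agent's $\lfloor n/2\rfloor$ worst chores matter. The problem is fixed-parameter tractable in $n$, and NP-complete when $n$ is unbounded.

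Third, deciding whether goods can be allocated without envy for all utilities with diminishing differences is NP-complete for every fixed $n\ge3$. The last two results settle the two main open questions of that paper.

## 1 Introduction

An ordinal allocation algorithm knows how each agent ranks the items, but not how much she values them. Fairness for all additive utilities consistent with the rankings is often unattainable, while fairness for one scoring rule may say little about the true utilities.

Segal-Halevi, Hassidim and Aziz [1] proposed a middle course. For goods they assume *diminishing differences* (DD): the gaps between the utilities of consecutive items shrink down the ranking. For chores they assume *increasing differences* (ID): the gaps grow down the ranking. An allocation is *NDDPR* if it is proportional for all DD utilities, *NIDPR* if it is proportional for all ID utilities, and *NDDEF* if it is envy-free for all DD utilities. Their main result is the following.

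> **Theorem** ([1, Theorem 5.1]). For $m$ goods and $n$ agents, there is an NDDPR allocation exactly when $n$ divides $m$ and no two agents have the same best good.

Their paper closes with two main open questions: can the existence of an NDDEF allocation of goods, or of an NIDPR allocation of chores, be decided in polynomial time for three agents? It also asks what can be achieved for agents who care about both ends of their rankings. We call such utilities *two-ended*. They include both DD and ID utilities.

### 1.1 Contribution

Let $W_i$ be the set of the $\lfloor n/2\rfloor$ worst items of agent $i$.

We first strengthen the conclusion of the theorem above (Section 4). Under its hypotheses, the allocation can also be made proportional for all two-ended utilities of any prescribed $\lceil n/2\rceil$ agents. It can be made so for all agents if every $g$ of the sets $W_i$ have at most $n-g$ common items. For $n\le3$ this condition is also necessary.

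Next we prove the counterpart of the theorem for chores, for every $n$ (Section 5). An NIDPR allocation exists if and only if:

(a) $n$ divides $m$, and

(b) each set $W_i$, taken alone, can be distributed without overloading anyone.

For three agents, (b) just says that the agents do not all have the same worst chore. In general, an allocation can be found in time $3^{n/2}\,\mathrm{poly}(m)$ whenever one exists. The decision problem is NP-complete for unbounded $n$ (Appendix A).

Finally, we show that the theorem has no efficiently checkable counterpart for envy-freeness unless P = NP (Section 6). Deciding NDDEF existence is NP-complete for every fixed $n\ge3$. For $n=2$, envy-freeness coincides with proportionality, so the complexity is now determined for every $n$.

### 1.2 Related Work

The closest work is [1]. For chores it gives a necessary condition, proves it sufficient for two agents and for three agents with almost identical rankings, and asks whether it is always sufficient. We show that it is sufficient exactly when $n\le3$. Proportionality under Borda scores alone was studied by Darmann and Klamler [2].

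For envy-freeness under *all* consistent additive utilities, Bouveret, Endriss and Lang [3] proved NP-completeness, and Aziz, Schlotter and Walsh [4] proved it for three agents. NDDEF is a weaker requirement, so these results do not decide its complexity. In [1] the reduction of [3] is adapted to NDDEF with an unbounded number of agents. That argument rules out allocations using only bundle sizes and Borda scores, which dynamic programming handles in polynomial time when $n$ is fixed. We therefore use a different construction.

Our existence proofs match items to slots with thresholds. This device was used for ordinal proportionality by Pruhs and Woeginger [5], Aziz et al. [6], and Vishwa Prakash and Nimbhorkar [7]. In those works the fairness criterion dictates the thresholds, whereas here the main task is to choose them. Hall's condition restricted to the chores that an agent rejects also appears in [8]. Appendix A adapts a reduction of Lenstra, Shmoys and Tardos [9].

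## 2 Preliminaries

There is a set $\mathcal N$ of $n\ge2$ agents and a set $\mathcal M$ of $m\ge1$ items. An allocation is a partition $(X_i)_{i\in\mathcal N}$ of $\mathcal M$. Each agent ranks the items strictly. The *level* $\mathrm{Lev}_i(x)$ runs from $1$ for her worst item to $m$ for her best. The *rank* is $r_i(x)=m+1-\mathrm{Lev}_i(x)$. We put
$$h=\lfloor n/2\rfloor+1=\lceil (n+1)/2\rceil,\qquad W_i=\{x:\mathrm{Lev}_i(x)<h\}.$$

Utilities are additive and strictly increasing in the level. They are positive for goods and negative for chores. Let $\Delta_t$ be the utility difference between levels $t+1$ and $t$. A utility function is:

- *DD* if $\Delta_1\le\dots\le\Delta_{m-1}$;
- *ID* if $\Delta_1\ge\dots\ge\Delta_{m-1}$;
- *two-ended* if $\Delta_1\ge\dots\ge\Delta_c\le\dots\le\Delta_{m-1}$ for some $c$.

A bundle $X_i$ is *proportional* for $u_i$ if $n\,u_i(X_i)\ge u_i(\mathcal M)$. This compares $\mathcal M$ with the multi-bundle $n\cdot X_i$, which has $n$ copies of each item of $X_i$. An allocation is *envy-free* if $u_i(X_i)\ge u_i(X_j)$ for all $i,j$.

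Adding a constant of large absolute value to all item utilities shows that each of our criteria forces all bundles to have the same size
$$l=m/n.$$
For bundles of this size, additive constants are irrelevant. We use the following form of the classical weak majorization theorem.

**Lemma 2.1** ([1, Theorem 4.1 and Appendix A]). *Let $X,Y$ be multi-bundles of equal size. Then $u(X)\ge u(Y)$ for all DD functions $u$ if and only if, for every $k$, the $k$ best items of $X$ have total level at least that of the $k$ best items of $Y$. The same holds for ID functions with "worst" in place of "best".*

**Lemma 2.2.** *A bundle of $l$ items is proportional for all two-ended utilities if and only if it is proportional for all DD utilities and all ID utilities.*

*Proof.* DD and ID functions are two-ended. Conversely, given a two-ended function, put $\Delta'_t=\Delta_c/2$ for $t\le c$ and $\Delta'_t=\Delta_t-\Delta_c/2$ for $t>c$. Then $\Delta'$ is positive and nondecreasing, and $\Delta-\Delta'$ is positive and nonincreasing. So, up to a constant, the function is the sum of a DD function and an ID function. ∎

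## 3 Thresholds for Proportional Bundles

A *slot* belongs to an agent and has a *threshold*. It *accepts* the items whose level for that agent is at least the threshold. It *meets* a set $S$ if it accepts some item of $S$. Since levels are distinct,
$$\text{every slot with threshold at most }|S|\text{ meets }S.\tag{1}$$
We will give each agent $l$ slots. By Hall's theorem, if every set $S$ is met by at least $|S|$ slots, then some allocation fills each slot with an item that it accepts.

Given a numbering $\pi$ of the agents by $1,\dots,n$, define the *position* of agent $i$'s slot in *round* $s\in\{1,\dots,l\}$ as
$$\mathrm{pos}(i,s)=\begin{cases}(s-1)n+\pi(i)&s\text{ odd},\\ sn+1-\pi(i)&s\text{ even}.\end{cases}$$
Each of $1,\dots,m$ is the position of exactly one slot. This is the balanced round-robin order, read from the worst item upwards.

Let $B(k)=k(kn+1)/2$. A list of integers is *safe* if, for every $k$, any $k$ of its entries sum to at least $B(k)$. In particular, all entries of a safe list are at least $h$.

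**Lemma 3.1.**

(a) *A bundle of $l$ items is proportional for all ID utilities if and only if its levels form a safe list.*

(b) *A safe list stays safe when entries are deleted or increased. A safe list of length $k$ stays safe when an entry of at least $kn+h$ is appended.*

(c) *The list $\max(h,\pi(i)),\mathrm{pos}(i,2),\dots,\mathrm{pos}(i,l)$ is safe.*

(d) *Suppose a safe list has $k<l$ entries, each at most $kn$, and $\mathrm{pos}(i,k+1)\ge kn+h$. Then it stays safe when $\mathrm{pos}(i,k+1),\dots,\mathrm{pos}(i,l)$ are appended.*

*Proof.* (a) Apply Lemma 2.1 to $n\cdot X$ and $\mathcal M$. The sum of the $j$ lowest levels of $\mathcal M$ is $j(j+1)/2$, which is convex in $j$. The corresponding sum for $n\cdot X$ is linear between consecutive multiples of $n$. So it suffices to compare them at $j=kn$, where the inequality says that the $k$ lowest levels of $X$ sum to at least $B(k)$.

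(b) This follows from the definition and from $B(s)-B(s-1)=(s-1)n+(n+1)/2$.

(c), (d) Sort the list increasingly. The *excess* of its $s$-th entry is that entry minus $(s-1)n+(n+1)/2$. Safety means that all prefix sums of the excesses are nonnegative. The excesses of $\mathrm{pos}(i,1),\mathrm{pos}(i,2),\dots$ are $\delta,-\delta,\delta,\dots$, where $\delta=\pi(i)-(n+1)/2$. In (c) the first excess is replaced by a number that is at least $\max(0,\delta)$. In (d) the appended excesses are $|\delta|,-|\delta|,\dots$. ∎

The next lemma restates the calculation behind [1, Theorem 5.1]. It concerns a single agent, so $\pi(i)$ may be any number in $\{1,\dots,n\}$.

**Lemma 3.2.** *Let $X$ consist of agent $i$'s best item and $l-1$ further items of levels at least $\mathrm{pos}(i,1),\dots,\mathrm{pos}(i,l-1)$, respectively. Then $X$ is proportional for all DD utilities of $i$.*

*Proof.* The $s$-th best item of $X$ has rank at most $(s-1)n+o_s$, where $o_1=1$, $1\le o_s\le n$, and $o_s+o_{s+1}=n+1$ for $s\ge2$. Put $D_s=\sum_{s'<s}\big((n+1)/2-o_{s'}\big)$. Then $D_s=(n-1)/2$ for even $s$ and $D_s=o_s-1$ for odd $s$. In both cases $D_s\ge(o_s-1)/2$.

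Let $k=(s-1)n+j$ with $1\le j\le n$. The total rank of the $k$ best items of $\mathcal M$, minus that of the $k$ best items of $n\cdot X$, is at least
$$nD_s+\sum_{a=1}^j(a-o_s)\ \ge\ nD_s-\frac{o_s(o_s-1)}2\ \ge\ 0.$$
Now apply Lemma 2.1. ∎

The last lemma of this section lets us choose the numbering.

**Lemma 3.3.** *Suppose $\nu$ agents have one slot each, with thresholds $f_i\le\nu$, and every set $S$ of at most $\nu$ items is met by at least $|S|$ slots. Then one can find in polynomial time a numbering $\sigma$ of these agents by $1,\dots,\nu$ such that the same holds for the thresholds $\max(f_i,\sigma(i))$.*

*Proof.* We assign the numbers $t=\nu,\dots,1$ in turn, updating the thresholds and preserving the condition. Call a set *tight* if the number of slots currently meeting it equals its size. Let $S$ be inclusion-maximal among the tight sets of size less than $t$ (the empty set is one of them). Among the $t$ unnumbered agents there is an agent $i$ whose slot does not meet $S$. Give her the number $t$.

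If $f_i\ge t$, nothing changes. Otherwise, suppose that raising her threshold to $t$ makes a set $S'$ violate the condition. Before the change, $S'$ was tight and was met by her slot, so $S'\not\subseteq S$. All items of $S\cup S'$ have level less than $t$ for $i$, so $|S\cup S'|<t$.

Before the change, at least $|S\cap S'|$ slots met both $S$ and $S'$. Hence at most $|S|+|S'|-|S\cap S'|$ slots met their union, so the union was tight. This contradicts the maximality of $S$.

To find a suitable agent, test each candidate. A violating set is missed by some slot. So the condition holds exactly when, for each agent, the fewer than $\nu$ items below her threshold can be matched to slots. This is a polynomial-time test. ∎

## 4 Existence of Proportional Allocations of Goods

The case $A=\emptyset$ of the following theorem is the existence statement of [1, Theorem 5.1].

**Theorem 4.1.** *Let $A\subseteq\mathcal N$, and suppose that:*

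(a) *$n$ divides $m$;*

(b) *the agents' best goods are distinct;*

(c) *$\big|\bigcap_{i\in G}W_i\big|\le n-|G|$ for every nonempty $G\subseteq A$.*

*Then one can find in polynomial time an NDDPR allocation in which the bundle of each agent in $A$ is proportional for all her two-ended utilities.*

*Condition (c) holds automatically if $|A|\le\lceil n/2\rceil$. For $n\le3$, the three conditions are also necessary.*

*Proof.* **Sufficiency.** If $l=1$, give each agent her best good. Assume $l\ge2$.

Consider one slot per agent, with threshold $f_i=h$ for $i\in A$ and $f_i=1$ otherwise. If the slots of $g\ge1$ agents miss a nonempty set $S$, then these agents are in $A$ and $S$ lies in all their sets $W_i$. By (c), $|S|\le n-g$. So Lemma 3.3 applies. Let $\pi$ be the numbering it gives.

Give agent $i$ the threshold $\max(f_i,\pi(i))$ in round $1$, the threshold $\mathrm{pos}(i,s)$ in each round $1<s<l$, and the threshold $m$ in round $l$. We check Hall's condition for a set $S$.

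- If $|S|\le n$, it holds by the choice of $\pi$.
- If $n<|S|\le m-n$, the slots in positions $1,\dots,|S|$ meet $S$ by (1).
- If $|S|>m-n$, all $m-n$ slots of the first $l-1$ rounds meet $S$. By (b), $S$ also contains the best goods of at least $|S|-(m-n)$ agents, whose last slots meet it.

So all slots can be filled. The allocation is NDDPR by Lemma 3.2. The bundles of the agents in $A$ are proportional for all ID utilities by Lemma 3.1(a)–(c), and hence for all two-ended utilities by Lemma 2.2.

If $|G|\le\lceil n/2\rceil$, then $|W_i|=\lfloor n/2\rfloor\le n-|G|$. So (c) is automatic for $|A|\le\lceil n/2\rceil$.

**Necessity for $n\le3$.** Conditions (a) and (b) are necessary by [1, Theorem 5.1]. Condition (c) fails only if $A=\mathcal N$ and all agents have the same worst good. The agent who receives that good does not have a safe list of levels. ∎

**Example 4.2.** The number $\lceil n/2\rceil$ cannot be increased. Let $m=2n$, let the best goods be distinct, and let all sets $W_i$ equal one set $W$. No agent in $A$ can receive a good of $W$. Every other agent needs her best good, so she can receive at most one good of $W$. Hence the desired allocation requires $n-|A|\ge\lfloor n/2\rfloor$.

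## 5 Existence of NID-Proportional Allocations of Chores

Call a set of chores *tolerable* for an agent if it has at most $l$ chores and their levels form a safe list. Explicitly, for every $k$ up to its size, its $k$ worst chores must have total level at least $k(kn+1)/2$. Call a set *distributable* if it can be partitioned among the agents into tolerable, possibly empty, bundles. Subsets of distributable sets are distributable.

By Lemma 3.1(a), an NIDPR allocation exists exactly when $n$ divides $m$ and $\mathcal M$ is distributable. The next theorem reduces this to $n$ separate conditions, each on $\lfloor n/2\rfloor$ chores.

**Theorem 5.1.** *An NIDPR allocation exists if and only if:*

(a) *$n$ divides $m$, and*

(b) *each of the sets $W_i$ is distributable.*

*Existence can be decided, and an allocation found, in time $3^{n/2}\,\mathrm{poly}(m)$.*

*Proof.* **NIDPR ⟹ (a) and (b).** All bundles have the same size, and the allocation can be restricted to $W_i$.

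**(a) and (b) ⟹ NIDPR.** We construct a safe list of thresholds for each agent and verify Hall's condition.

*Step 1: the core.* For a set $S$ of chores, let $\Gamma(S)=\{i:S\not\subseteq W_i\}$. Among the sets contained in at least one $W_i$, choose a set $C$, the *core*, that maximizes $|C|-|\Gamma(C)|$. Put
$$K=|C|,\qquad P=\Gamma(C),\qquad p=|P|,\qquad Q=\mathcal N\setminus P.$$
The empty set is a candidate, so $p\le K\le\lfloor n/2\rfloor$.

By (b), $C$ has a partition into tolerable bundles $Y_i$. Choose one that minimizes $\sum_i k_i^2$, where $k_i=|Y_i|$. For $i\in Q$ we have $C\subseteq W_i$, so $k_i=0$. The partition has two further properties.

**Claim 1.** *If $k_j\ge k_i+2$ and $y\in Y_j$, then $\mathrm{Lev}_i(y)<k_in+h$.*

Otherwise, moving $y$ from $j$ to $i$ keeps both bundles tolerable by Lemma 3.1(b), and decreases the sum of squares.

**Claim 2.** *Every $i\in P$ has $k_i\ge1$.*

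Suppose $i\in P$ has $k_i=0$. Draw an arc from agent $a$ to agent $b$ if $Y_b\not\subseteq W_a$. Let $U$ be the set of agents reachable from $i$, including $i$. All its other members have nonempty bundles, so $U\subseteq P$.

If some agent of $U$ has at least two chores, take a shortest path from $i$ to such an agent. Let each agent $a$ on the path, except the last, take a chore outside $W_a$ from her successor. Each of these agents then holds exactly one chore, which is tolerable for her. The sum of squares decreases, a contradiction.

So the agents of $U$ hold exactly $|U|-1$ chores. Remove these chores from $C$ to obtain $C'$. No arc leaves $U$, so $\Gamma(C')\subseteq P\setminus U$. Thus $|C'|-|\Gamma(C')|\ge K-p+1$, contradicting the choice of $C$. This proves Claim 2.

*Step 2: the numbering.* Every $S\subseteq\mathcal M\setminus C$ with $|S|\le n-p$ satisfies $|\Gamma(S)\cap Q|\ge|S|$. This is clear if $Q\subseteq\Gamma(S)$. Otherwise $S\cup C\subseteq W_i$ for some $i\in Q$, and the choice of $C$ gives
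$$|S|+K-p-|\Gamma(S)\cap Q|\le K-p.$$

Restrict the rankings of the agents $i\in Q$ to $\mathcal M\setminus C$. The chores outside $W_i$ lose exactly $K$ levels, and they are exactly the chores of restricted level at least $h-K$. So Lemma 3.3 applies to the restricted rankings, with $\nu=n-p$ and $f_i=h-K$. It gives a numbering $\sigma$ of $Q$ with the following property, stated in the original levels.

> (∗) If each $i\in Q$ has one slot with threshold $\max(h,K+\sigma(i))$, then every $S\subseteq\mathcal M\setminus C$ with $|S|\le n-p$ is met by at least $|S|$ of these slots.

Define $\pi$ by listing first the agents of $P$ with odd $k_i$, then the agents of $Q$ in the order $\sigma$, and last the agents of $P$ with even $k_i$. Then $\pi(i)\le K+\sigma(i)$ for $i\in Q$. Moreover:

> (∗∗) The agents of $P$ with $k_i\equiv k\pmod 2$ occupy the last positions of round $k+1$. As $p\le\lfloor n/2\rfloor$, these positions are at least $kn+h$.

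*Step 3: the thresholds.* An agent $i\in Q$ gets the threshold $\max(h,\pi(i))$ in round $1$ and $\mathrm{pos}(i,s)$ in each later round $s$. This list is safe by Lemma 3.1(c).

For $i\in P$, the slots of the first $k_i$ rounds are called *core slots*. Associate them bijectively with the chores of $Y_i$. The slot associated with $y$ gets the threshold
$$\min\big(\mathrm{Lev}_i(y),\ (k_i-1)n+h\big).$$
These $k_i$ numbers form a safe list by Lemma 3.1(b): delete the levels that exceed $(k_i-1)n+h$, and append their replacements one at a time. In each round $s>k_i$ she gets the threshold $\mathrm{pos}(i,s)$. Her whole list is safe by (∗∗) and Lemma 3.1(d).

It follows that any allocation filling all slots is NIDPR.

*Step 4: Hall's condition.* Let $S\subseteq\mathcal M$. If $|S\setminus C|\le n-p$, then $S\cap C$ is met by its associated core slots, and by (∗) the set $S\setminus C$ is met by at least $|S\setminus C|$ first-round slots of $Q$. So assume $|S\setminus C|>n-p$.

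Put $t=|S\cup C|$. Call a slot *lost* if its position is at most $t$ and it does not meet $S$. It suffices to show that the number of lost slots is at most
$$t-|S|=|C\setminus S|.$$

No slot of an agent $i\in Q$ is lost. Indeed, $t>n-p\ge|W_i|$, so her best chore in $S\cup C$ has level at least $t\ge h$. Since $C\subseteq W_i$, this chore is in $S$.

Let $k$ be the integer with $(k-1)n+h\le|S|<kn+h$. Then
$$t\le|S|+K\le kn+2\lfloor n/2\rfloor\le(k+1)n.\tag{2}$$
If a core slot of agent $j$ is lost, its associated chore lies in $C\setminus S$. Also, by (1) its threshold exceeds $|S|$, so
$$k_j\ge k+1.\tag{3}$$

If only core slots are lost, their associated chores give the required bound. Otherwise, let $v$ be the smallest position of a lost non-core slot, and let $i\in P$ be its agent. At most $t-v+1$ non-core slots are lost. By (2) we have $k_i\le k$, and by (∗∗) we have $v\ge k_in+h$.

*Case 1: $k_i\le k-1$.* Let $Z$ be the set of chores in $S\cup C$ whose level for $i$ is at least $v$. Then $|Z|\ge t-v+1$. Since the slot in position $v$ is lost, $Z\subseteq C\setminus S$. By (3) and Claim 1, no chore associated with a lost core slot lies in $Z$. So at most $|Z|$ non-core slots and at most $|C\setminus S|-|Z|$ core slots are lost, as required.

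*Case 2: $k_i=k$.* Let $P'=\{j\in P:k_j\equiv k\pmod 2\}$. By (∗∗), $v\ge(k+1)n-|P'|+1$. So at most $t-(k+1)n+|P'|$ non-core slots are lost.

By Claim 2, each $j\in P'$ has a core slot in round $k_j$. This slot is not lost: if $k_j\le k$ this follows from (3), and if $k_j\ge k+2$ its position exceeds $t$ by (2). So at most $K-|P'|$ core slots are lost. By (2), the total is at most
$$t-(k+1)n+K\le t-|S|.$$
Thus Hall's condition holds, and an NIDPR allocation exists.

**Running time.** For a set of at most $n/2$ chores, dynamic programming over agents and subsets decides distributability, and minimizes $\sum_i k_i^2$, in time $3^{n/2}\,\mathrm{poly}(m)$. There are at most $n2^{n/2}$ candidates for the core. Lemma 3.3 and the final matching take polynomial time. ∎

For $n=3$, each $W_i$ is a single chore, which is tolerable for any agent who does not rank it last. This answers the question of [1] about chores.

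**Corollary 5.2.** *For three agents, an NIDPR allocation exists if and only if $3$ divides $m$ and the agents do not all have the same worst chore. It can be found in polynomial time.*

The necessary condition in [1, Appendix A] is that $n$ divides $m$ and some allocation gives each agent $i$ exactly $l$ chores outside $W_i$. By Theorem 5.1 it is sufficient for $n\le3$. It is not sufficient for any larger $n$.

**Example 5.3.** Let $n\ge4$ and $m=2n$. Chores $x,y$ are the two worst chores of agents $1,\dots,n-1$, and have levels $h,h+1$ for agent $n$. Split the other chores into $n-1$ pairs, and let agent $i<n$ rank the $i$-th pair best. Giving these agents their pairs, and giving $\{x,y\}$ to agent $n$, satisfies the condition of [1]. However, only agent $n$ tolerates $x$ or $y$, and she does not tolerate both, since $2h+1<2n+1=B(2)$. So no NIDPR allocation exists.

## 6 Envy-freeness

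We return to goods.

**Theorem 6.1.** *For every fixed $n\ge3$, deciding whether an NDDEF allocation exists is NP-complete. This holds even when $n$ divides $m$ and the best goods are distinct.*

For an allocation with equal bundle sizes, define the *slack* $s_{ij}(k)$ as the sum of the $k$ smallest values of $r_i$ on $X_j$, minus the sum of the $k$ smallest values of $r_i$ on $X_i$. By Lemma 2.1, the allocation is NDDEF exactly when all slacks are nonnegative. So the problem is in NP.

We reduce from 3-Partition, which is strongly NP-complete [10]. The input consists of integers $a_1,\dots,a_{3q}\in\{1,\dots,b\}$ with sum $qb$, where $b$ is polynomially bounded. The question is whether the indices can be partitioned into $q$ triples, each of sum $b$.

The reduction has two kinds of items. *Frame items* have forced owners, and serve to create prescribed gaps in the rankings. Using these gaps, two agents force the *main items* to be allocated in blocks, and a third agent checks that the blocks they leave describe a 3-partition.

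### 6.1 The instance

The agents are $0,\dots,n-1$. We call agent $0$ Bob, agent $1$ Alice and agent $2$ Carl. For $1\le i<n-1$ put $i^+=i+1$, and put $(n-1)^+=1$.

List all ordered triples $(x,y,z)$ of distinct indices with $a_x+a_y+a_z=b$, and let $T$ be their number. We may assume that every index occurs in a listed triple, so $T\ge6q$. Let $c_v$ be the number of indices $x$ with $a_x=v$.

**Main items.** There are $L=2n(T-q)$ main items $w_1,\dots,w_L$, in the following order.

- First come $T$ *blocks* of four consecutive items, one per listed triple. The items in the block of $(x,y,z)$ have the *labels* $a_x,a_y,a_z,a_x$. Its second and third items are called *inner*. Let $I_v$ be the number of inner items labelled $v$. An index is second or third in four of the six orderings of a triple, so $I_v\ge4c_v$.
- Next come $I_v-2c_v$ *singles* labelled $v$, for each $v$. There are $2T-6q$ singles in all.
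- Last come $2(T-q)$ unlabelled items *reserved* for each agent $i\ge3$.

**Frame items.** Let $R$ be the smallest odd integer with $R\ge L^2b^2+5$. There is a frame item $e_i^k$ for each agent $i$ and each *round* $k=1,\dots,R$. Thus $l=R+2(T-q)$.

**Bob's ranking.** From best to worst, Bob lists the frame items round by round, and then $w_1,\dots,w_L$. He lists an odd round as $e_0^k,\dots,e_{n-1}^k$ and an even round as $e_{n-1}^k,\dots,e_0^k$.

**The other rankings.** The ranking of each agent $i\ge1$ consists of a *head*, a *middle* and a *tail*. The head begins with the fourteen items
$$e_i^1,\,e_0^2,\,e_{i^+}^1,\,e_0^1,\,e_i^2,\qquad e_i^3,\,e_0^3,\qquad e_i^4,\,e_{i^+}^2,\,e_0^4,\qquad e_0^5,\,e_{i^+}^3,\,e_{i^+}^4,\,e_i^5.$$
For $k=6,\dots,R$, it continues with $e_i^k,e_0^k$ if $k$ is even and with $e_0^k,e_i^k$ if $k$ is odd.

The middle contains the main items specified below. Its remaining places are filled with items $e_{i^+}^k$ with $k\ge5$.

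- Alice's middle runs from $w_1$ to $w_L$, with $r_1(w_{t+1})-r_1(w_t)=g_t$. Here $g_{4j-3}=g_{4j-2}=g_{4j-1}=4j-3$ for $j=1,\dots,T$, and $g_t=t$ for all other $t$.
- Carl's middle consists of $b$ consecutive segments. Segment $v$ has length $vL^2$. It begins with all items labelled $v$, in the reverse of Bob's order.
- The middle of an agent $i\ge3$ consists of her reserved items.

Each middle has length at most $L^2b^2\le R-4$, so there are enough items to fill it. The tail contains all remaining items in any order. The instance has polynomial size, $n$ divides $m$, and the best goods $e_i^1$ are distinct.

If each $e_i^k$ goes to agent $i$, then for $i\ge1$ the slacks up to round $R$ are:

| $k$ | 1 | 2 | 3 | 4 | 5 | even $k\ge6$ | odd $k\ge7$ |
|---|---|---|---|---|---|---|---|
| $s_{0i}(k)$ | $i$ | 0 | $i$ | 0 | $i$ | 0 | $i$ |
| $s_{i0}(k)$ | 1 | 0 | 1 | 3 | 0 | 1 | 0 |

### 6.2 The structure of envy-free allocations

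**Lemma 6.2.** *Every NDDEF allocation gives $e_i^k$ to agent $i$, for all $i$ and $k$.*

*Proof.* Every agent must receive her best item, which settles round $1$.

Let $i\ge1$. If agent $i^+$ held $e_0^2$, she would hold the items that $i$ ranks second and third. The fourth is Bob's, so $s_{i,i^+}(2)\le(2+3)-(1+5)<0$. Every agent other than Bob is $i^+$ for some $i$, so Bob holds $e_0^2$. He now holds the items that $i$ ranks second and fourth. Hence $s_{i0}(2)\ge0$ forces $i$ to hold her fifth item, $e_i^2$.

Let $k\ge3$, and assume the claim for all earlier rounds. Call an item *free* if it is not a frame item of an earlier round. Bob ranks all earlier rounds above all free items. Each agent $i\ge1$ ranks her own and Bob's items of earlier rounds above all free items. So $s_{0i}(k-1)$ and $s_{i0}(k-1)$ are as in the table.

*Suppose $k$ is odd.* Since $s_{0i}(k-1)=0$ for all $i\ge1$, Bob must hold his best free item, $e_0^k$. Each agent $i\ge1$ then needs a free item of rank at most $r_i(e_0^k)+s_{i0}(k-1)$. By inspection of her head, the only one available is $e_i^k$.

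*Suppose $k$ is even.* If Bob held $e_i^k$ with $i\ge1$, agent $i$ would need another free item of rank at most $r_i(e_i^k)+s_{i0}(k-1)$. There is none. So Bob's $k$-th best item is no better for him than $e_0^k$.

Bob ranks $e_i^k$ exactly $i$ places above $e_0^k$. If agent $j\ge1$ holds $e_i^k$, then $s_{0j}(k)\le j-i$, so $j\ge i$.

We show by downward induction on $i\ge1$ that $j=i$. If $j>i$, then agent $j$ also holds $e_j^k$, so $s_{0j}(k)\le0$. In Bob's ranking, her $(k+1)$-th item precedes his, so $s_{0j}(k+1)<0$, a contradiction. Finally, $s_{0,n-1}(k)\ge0$ forces Bob to hold $e_0^k$. ∎

Call a block *shared* if its four items go to Alice, Bob, Bob and Alice, in this order.

**Lemma 6.3.** *In every NDDEF allocation, exactly $T-q$ blocks are shared, and Alice and Bob hold no other main items.*

*Proof.* By Lemma 6.2, each of them holds $2(T-q)$ main items, and $(s_{10},s_{01})=(0,1)$ after round $R$. They rank the main items in the same order. We process their main items in this order, two of each at a time.

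Suppose the current slacks are $(0,1)$. Let $w_\alpha$ and $w_\beta$ be the next items of Alice and Bob. Alice's slack forces $\alpha<\beta$, and Bob's forces $\beta\le\alpha+1$. So $\beta=\alpha+1$, and the slacks become $(g_\alpha,0)$.

Let $w_{\alpha'}$ and $w_{\beta'}$ be their following items. Bob's slack forces $\beta'<\alpha'$, and Alice's forces
$$g_{\beta'}+\dots+g_{\alpha'-1}\le g_\alpha.$$
The sequence $g$ is positive and nondecreasing, and $\beta'\ge\alpha+2$. Hence $\alpha'=\beta'+1$ and $g_{\beta'}=g_\alpha$. By the definition of $g$, this means that $w_\alpha$ begins a block and $\beta'=\alpha+2$. So this block is shared, and the slacks return to $(0,1)$. ∎

### 6.3 Proof of Theorem 6.1

Suppose that exactly $T-q$ blocks are shared, and call the other $q$ blocks *chosen*. Assign the sign $+1$ to the singles and to the items of chosen blocks. Assign $-1$ to the inner items of shared blocks, and $0$ to all other main items.

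Let $\varepsilon_v$ be the sum of the signs of the items labelled $v$. Let $\mu_v$ be the number of occurrences of the value $v$ in the chosen triples. Changing the block of $(x,y,z)$ from shared to chosen adds $2$ to the sign sum for each of $a_x,a_y,a_z$. Therefore
$$\varepsilon_v=(I_v-2c_v)-I_v+2\mu_v=2(\mu_v-c_v).\tag{4}$$
There are $q$ chosen triples, each of sum $b$, so
$$\sum_v\varepsilon_v=0\qquad\text{and}\qquad\sum_v v\,\varepsilon_v=0.\tag{5}$$

**NDDEF ⟹ 3-partition.** By Lemma 6.3, the notation above applies. Define the integers
$$E_v=\sum_{y\le v}\varepsilon_y,\qquad F_v=\sum_{y\le v}yE_y,\qquad F_0=0.$$
Let $\rho_v$ be the first rank in Carl's segment $v$, and let $\rho_{b+1}=\rho_b+bL^2$.

Fix $v\in\{1,\dots,b\}$ and put $u(x)=\max(\rho_{v+1}-r_2(x),0)$. For every $\eta>0$, the function $u+\eta\,\mathrm{Lev}_2$ is a DD utility for Carl. Hence $u(X_2)\ge u(X_0)$.

The frame items contribute $s_{20}(R)=0$ to $u(X_2)-u(X_0)$. A main item $x$ contributes only if its label is at most $v$, and then it contributes at most $\mathrm{sign}(x)\,u(x)$. There are at most $L$ such items, and each has rank within $L-1$ of the start of its segment. Thus
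$$0\le u(X_2)-u(X_0)<\sum_{y\le v}\varepsilon_y(\rho_{v+1}-\rho_y)+L^2=L^2(F_v+1).$$
So $F_v\ge0$ for all $v$. On the other hand, (5) gives
$$0=\sum_{v=1}^b(b+1-v)\varepsilon_v=\sum_{v=1}^bE_v=\sum_{v=1}^b\frac{F_v-F_{v-1}}v=\sum_{v=1}^{b-1}\frac{F_v}{v(v+1)}+\frac{F_b}b.$$
Hence all $F_v$ vanish, and so do all $E_v$ and $\varepsilon_v$. By (4), the chosen triples use each value $v$ exactly $c_v$ times. Assigning the $c_v$ indices of value $v$ to these occurrences yields a 3-partition.

**3-partition ⟹ NDDEF.** Each triple of the partition has six blocks, one per ordering. Choose the last of the six, and let all unchosen blocks be shared. Give Carl the chosen blocks and the singles. Give every agent her frame items, and every agent $i\ge3$ her reserved items. All bundles have size $l$.

The table covers the slacks involving Bob for $k\le R$. We check the remaining slacks.

*Alice and Bob.* As in Lemma 6.3, their slacks alternate between $(0,1)$ and pairs of the form $(g_\alpha,0)$.

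*Carl and Bob.* We construct a label-preserving bijection $\varphi$ from Carl's main items to Bob's, such that $\varphi(x)$ precedes $x$ in the order $w_1,\dots,w_L$.

Each index of a chosen triple accounts for at most two items of its chosen block. It accounts for at least three inner items in the five earlier blocks of the same triple, and these blocks are shared. This defines $\varphi$ injectively on the chosen blocks. By (4), Carl and Bob hold equally many items of each label. The singles come after all blocks, so any label-preserving extension of $\varphi$ to a bijection will do.

Bob prefers $\varphi(x)$ to $x$, and Carl prefers $x$ to $\varphi(x)$. So neither $s_{02}$ nor $s_{20}$ decreases after round $R$.

*Bob and an agent $i\ge3$.* Each ranks all of his or her own main items above all of the other's. So these slacks do not decrease after round $R$ either.

*Distinct agents $i,j\ge1$.* We show that in $i$'s ranking, the $k$-th item of $X_i$ precedes the $k$-th item of $X_j$, for every $k$.

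- For $k\le4$, the ranks for $X_i$ are $1,5,6,8$, and those for $X_j$ are at least $3,9,12,13$.
- For $5\le k\le R$, the $k$-th item of $X_i$ is in the head, which contains at most four items of $X_j$.
- For $k>R$, the head and middle together contain all of $X_i$ and at most $4+(R-4)=R$ items of $X_j$.

All slacks are nonnegative, so the allocation is NDDEF. ∎

## 7 Conclusions and Future Work

The two main open questions of [1] have opposite answers. NID-proportional allocation of chores is tractable for every fixed number of agents, while NDD-envy-free allocation of goods is NP-complete from three agents on.

Two questions remain open.

1. For two-ended utilities, Theorem 4.1 is exact when $n\le3$, and Appendix A gives hardness for unbounded $n$. Is the problem polynomial for every fixed $n\ge4$?
2. All our results assume strict rankings. What are the existence conditions when indifferences are allowed?

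## Appendix A: NP-hardness for an Unbounded Number of Agents

**Theorem A.1.** *When $n$ is part of the input, the following problems are NP-complete:*

(a) *deciding whether an NIDPR allocation of $2n$ chores exists;*

(b) *deciding whether some allocation of $3n$ goods is proportional for all two-ended utilities.*

*Proof.* Both problems are in NP by Lemmas 2.1 and 2.2.

(a) Following [9], we reduce from 3-Dimensional Matching [10]. We are given disjoint sets $V_1,V_2,V_3$ of size $q$ and $\tau$ triples in $V_1\times V_2\times V_3$, and ask whether $q$ of the triples cover all elements. We may assume that each $x\in V_1$ lies in $t_x\ge1$ triples.

The *special* chores are the elements of $V_2\cup V_3$, together with $t_x-1$ *dummies* for each $x\in V_1$. Their number is $K=\tau+q$. Put $n=2K$, so that $h=K+1$, and add ordinary chores until there are $2n$ chores.

There is one agent for each triple $(x,y,z)$. She puts $y$ and $z$ at levels $n$ and $n+1$. She puts the dummies of $x$ at consecutive levels starting from $h$, all of which are at most $n-2$. She puts the other special chores below level $h$. Since $B(2)=2n+1$, the sets of special chores that she tolerates are exactly the single dummies of $x$ and the subsets of $\{y,z\}$.

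For each of the other $n-\tau\ge K$ agents, $W_i$ is the set of special chores. These agents tolerate no special chore, but each tolerates any single ordinary chore. So condition (b) of Theorem 5.1 holds exactly when the set of special chores is distributable.

In a distribution of the special chores, the dummies of $x$ occupy all but one of the $t_x$ agents whose triples contain $x$. The remaining $q$ triple agents must take all $2q$ chores of $V_2\cup V_3$, so their triples form a perfect matching. Conversely, given a perfect matching, its agents take their pairs $\{y,z\}$, and the other triple agents take the dummies.

(b) Regard the items in (a) as goods. Add $n$ new goods, ranked by everyone above all old ones, so that the agents' best goods are distinct.

In an allocation that is proportional for all two-ended utilities, each agent receives her best good and two old items with safe levels. This solves the instance of (a).

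Conversely, take a solution of (a) and add each agent's best good to her bundle. Her levels remain safe by Lemma 3.1(b). Her old levels $\lambda_1<\lambda_2$ satisfy $\lambda_1+\lambda_2\ge2n+1$, so Lemma 3.2 applies with $\pi(i)=\min(\lambda_1,n)$. By Lemma 2.2, her bundle is proportional for all two-ended utilities. ∎
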